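\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On rational discretizations of the $n$-dimensional Euler top}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all rational multi-point maps that preserve the integrals of the Euler--Manakov top on $so(n)$, for every $n\geq3$ and every inertia matrix with distinct eigenvalues. All of them are given by one interpolation formula. Up to changes of sign, a two-point map is determined by the nonzero integer $N$ by which it multiplies the Poisson bracket. Every odd $N$ occurs, whereas even $N$ occur if and only if $n$ is odd. One of the three-point maps is a real rational recurrence that reproduces the motion exactly for an arbitrary time step.
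\end{abstract}

\section{Introduction}

Free rotation of an $n$-dimensional rigid body, $n\geq 3$, is governed by the equations
\begin{equation}\label{top}
\dot M=[M,\Omega]\,,\qquad \Omega_{ij}=\frac{b_i-b_j}{a_i-a_j}\,M_{ij}\,,\qquad M\in so(n)\,.
\end{equation}
For a body with $M=J\Omega+\Omega J$ and diagonal $J$ one has $a_i=J_i^2$, $b_i=J_i$. We work over $\C$ and assume only that the entries of $A=\diag(a_1,\ldots,a_n)$ are distinct.

Equations (\ref{top}) are Hamiltonian for the Lie--Poisson bracket
\begin{equation}\label{pb}
\{F_1,F_2\}=\tr\bigl(M[\nabla F_1,\nabla F_2]\bigr)\,.
\end{equation}
Manakov's integrals \cite{man76} are the coefficients of the polynomial
\begin{equation}\label{char}
f_M=\det(\mu-\lambda A-M)=f_n+f_{n-2}+f_{n-4}+\cdots\,,\qquad f_n=\prod_i(\mu-a_i\lambda)\,,
\end{equation}
where $f_m$ is a form of degree $m$ in $\lambda,\mu$. For even $n$ the last term is $f_0=(\Pf M)^2$. The integrals are in involution, and their generic level sets have dimension
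\[
d=\left\lfloor (n-1)^2/4\right\rfloor .
\]
For $n=3$ they reduce to the energy and the squared length of the momentum.

Moser and Veselov \cite{mos91} obtained a discrete top in every dimension by factorizing matrix polynomials. It keeps the integrals, but it is a multivalued correspondence. For $n=3$ the integrals are also kept by the implicit maps of Bobenko, Lorbeer and Suris \cite{bob98} and by Fedorov's two-valued map \cite{fed05}. The Hirota--Kimura map \cite{hk00,sur10} is birational, but it deforms the integrals.

In \cite{ts18} Tsiganov derived multi-point equations for the three-dimensional top from the arithmetic of divisors on an elliptic curve. In particular, he found two rational maps that keep the integrals and multiply the bracket by $2$ and by $3$, and he noted that the same interpolation method describes multiplication of a point by any integer. Related maps for elliptic and hyperelliptic curves are studied in \cite{ts17,ts18d,ts19}, and the three-dimensional top is revisited in \cite{ts25}. To our knowledge, such maps have not been written down for general $n$, and it has not been decided which rational maps exist.

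The aim of this paper is to solve both problems. For every $n\geq3$ we prove the following.
\begin{itemize}
\item The rational maps $(M^1,\ldots,M^r)\to\widetilde M$ that preserve the integrals are indexed, up to conjugation by $\diag(\pm1,\ldots,\pm1)$, by the nonzero vectors $N\in\Z^r$ for which
\[
(N_1+\cdots+N_r-1)(n-1)\quad\mbox{is even}.
\]
They are given by formula (\ref{main}), and there are no others (Proposition \ref{p-class}).
\item For $r=1$ the map with index $N$ has degree $N^{2d}$ and multiplies the bracket by $N$. For a real body it is real exactly when $N$ is odd (Proposition \ref{p-poi}).
\item The map with index $(2,-1)$ is an exact discretization of (\ref{top}) (Proposition \ref{p-exact}).
\end{itemize}
The two maps of \cite{ts18} are the cases $n=3$, $N=2,3$. Thus tripling extends to all dimensions, while doubling extends to $so(5),so(7),\ldots$ and is impossible on $so(4),so(6),\ldots$

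We build on several known ideas. The flows were linearized on Prym varieties by Adler and van Moerbeke \cite{avm80}, and the level sets were described by Haine \cite{h83,h84}. We use the dictionary between matrices and line bundles \cite{b00} in its version for generalized Jacobians \cite{gav99}. Fibrewise multiplication in families of abelian varieties is a standard construction, and group laws on Jacobians are computed by interpolation and linear algebra in \cite{bl04,km04}. Finally, our study of the generic spectral curve is modelled on the work of Ciliberto and van der Geer on hyperplane sections of surfaces \cite{cg92}.

\section{The $n$-dimensional Euler top}

Consider the Lax matrix and the spectral curve in homogeneous coordinates:
\[
L=\mu-\lambda A-zM\,,\qquad X:\quad f_n+z^2f_{n-2}+z^4f_{n-4}+\cdots=0\,.
\]
The line $z=0$ meets $X$ transversally at the points $P_i=(1:a_i:0)$. Near these points we put $\lambda=1$ and use $z$ as a local coordinate. They are fixed by the involution $\sigma:z\to-z$. For odd $n$ the curve contains one more fixed point, $P_0=(0:0:1)$.

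If $f_{n-2},f_{n-4},\ldots$ are general forms, then $X$ is smooth. This follows from Bertini's theorem away from the points just listed, and is clear at these points. From now on $X$ is smooth, of genus $g=(n-1)(n-2)/2$. We set
\[
\Prym=\ker(1+\sigma^*)\subset\Jac X\,.
\]
This group is connected because $\sigma$ has fixed points \cite{mum74}.

A \emph{framed bundle} is a line bundle $E$ on $X$ with a nonzero vector $\phi_i$ in the fibre at each of $P_1,\ldots,P_n$. Isomorphism classes of framed bundles form a group under tensor product. Its part of degree zero is a connected algebraic group, the generalized Jacobian, which is an extension of $\Jac X$ by $(\C^*)^n/\C^*$. Let
\[
\Gamma=\{\diag(\pm1,\ldots,\pm1)\}/\pm1
\]
be the $2$-torsion of this torus. The class of a sign matrix $D$ is denoted by $[D]$.

Fix numbers $\kappa_i$ with $\kappa_i^2=\prod_{j\neq i}(a_i-a_j)$. For every integer $s$ such that $k=(s-1)(n-1)/2$ is an integer, put
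\begin{equation}\label{Us}
U_s=\bigl(\cO(k),\ \phi_i=\kappa_i^{s-1}\lambda^k\bigr)\,,\qquad W=U_3\,.
\end{equation}
Then $U_1$ is trivial, and
\begin{equation}\label{Urel}
\sigma^*U_s=U_s\,,\qquad U_s^2=W^{s-1}\,,\qquad U_{s+2}=U_s\otimes W\,.
\end{equation}

Since $X$ is smooth, $L$ has corank one at every point of $X$. The eigenvector bundle $E_M$ is the dual of the line bundle $\ker L$. At $P_i$ the kernel is spanned by the basis vector $e_i$, and we frame $E_M$ by $\phi_i(e_i)=1$. By definition
\begin{equation}\label{signs}
E_{-M}=\sigma^*E_M\,,\qquad E_{DMD}=E_M\otimes[D]\,.
\end{equation}
Introduce two sets of framed bundles,
\[
G=\{E:\ E\otimes\sigma^*E=U_1\}\,,\qquad \cT=\{E:\ E\otimes\sigma^*E=W\}\,.
\]
The next statement is a form of the known description of the level sets \cite{h83,h84}. We prove it because we need exact control of the signs.

\begin{prop}\label{p-level}
The identity component $G^0$ of $G$ is an abelian variety of dimension $d$ isogenous to $\Prym$, and $\cT$ is a coset of $G$. The map $M\to E_M$ identifies the variety of skew-symmetric matrices with spectral curve $X$ with the dense open subset of $\cT$ where $H^0(E(-1))=0$. This variety is irreducible for odd $n$. For even $n$ it has two components, distinguished by the sign of $\Pf M$.
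\end{prop}

\begin{proof}
First let $M$ be any matrix with spectral curve $X$. The matrix $L^T$ gives a resolution
\begin{equation}\label{res}
0\to\cO_{\mathbb P^2}(-1)^n\to\cO_{\mathbb P^2}^n\to E_M\to0\,.
\end{equation}
Hence $E_M(-1)$ has no cohomology, $H^0(E_M)=(\C^n)^*$, and $\deg E_M=g-1+n=n(n-1)/2$.

Conversely, let $E$ be a framed bundle of this degree with $H^0(E(-1))=0$. Then $H^1(E(-1))=0$, so $H^0(E)$ has a unique basis $\eta_1,\ldots,\eta_n$ with $\eta_j(P_i)=\delta_{ij}\phi_i$. The direct image of $E$ under $(\lambda:z):X\to\mathbb P^1$ is trivial, since its twist by $\cO(-1)$ has no cohomology. Therefore the column $\eta$ has no zeros, and $\mu\eta=(\lambda A'+zM)\eta$ for unique constant matrices $A'$ and $M$. Evaluation at the points $P_i$ gives $A'=A$. The two constructions are mutually inverse. They work in families and over any field containing $\C$ and the coefficients of $X$.

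The adjugate of $L$ is a nowhere vanishing section of $(\ker L\otimes\ker L^T)(n-1)$, equal to $\kappa_i^2\lambda^{n-1}e_i\otimes e_i$ at $P_i$. Thus $E_M\otimes E_{M^T}=W$. By (\ref{signs}), the condition $M^T=-M$ is equivalent to $E_M\in\cT$.

Rescaling $\phi_i$ by $t_i$ rescales the framing of $E\otimes\sigma^*E$ by $t_i^2$. So forgetting the framing is a surjection $G\to\Prym$ with kernel $\Gamma$. It follows that $G$ is complete and $G=\Gamma G^0$. Holomorphic differentials on $X$ have the form $q\,dz/\partial_\mu f$, where $q$ is a form of degree $n-3$ in $\lambda,\mu,z$. They are anti-invariant when $q$ is even in $z$. Such forms make up a space of dimension $d$, so $\dim G=d$.

For odd $n$ the set $\cT$ contains $U_2$. For even $n$ the divisor of a general linear form in $\lambda,\mu$ can be written as $Y+\sigma Y$, and $\cT$ contains $\cO((n-1)Y)$ with a suitable framing. Hence $\cT$ is a coset of $G$.

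Suppose that $E\in\cT$ and that $E(-1)$ has a section with divisor $Y$. Then $Y+\sigma Y$ is the divisor of a form $q$ of degree $n-3$. This divisor is invariant and has even multiplicity at $P_1$, so $q$ is even in $z$. The class of $q$ in $\mathbb P^{d-1}$ determines $Y$, and hence $E$, up to finitely many choices. Such $E$ form a subset of dimension at most $d-1$, which proves density.

Finally, give $u=\cO(P_i-P_j)$ any framing. The generalized Jacobian is connected, so $u\otimes\sigma^*u^{-1}\in G^0$. Since $\sigma^*z=-z$, this element is the change of signs in positions $i$ and $j$. For odd $n$ such changes generate $\Gamma$. For even $n$ they generate a subgroup of index two, so there are at most two components. In this case smoothness forces $f_0\neq0$, and conjugation by $D$ with $\det D=-1$ changes the sign of $\Pf M$. Hence there are exactly two.
\end{proof}

We shall use the linearization theorem \cite{avm80,h84}: if $X$ is smooth, the eigenvector map takes the Hamiltonian vector field of every coefficient of (\ref{char}) to a translation-invariant field on $\Pic X$. Because $G\to\Prym$ is unramified, these fields are also translation-invariant on each component of $\cT$. The Hamiltonian of (\ref{top}) is a linear combination of the coefficients of $f_{n-2}$.

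Let $\cB$ be the affine space whose coordinates are the coefficients of $f_{n-2},f_{n-4},\ldots$. For even $n$ we replace the coordinate $f_0$ by $\varpi$, where $f_0=\varpi^2$. The integrals, with $\varpi=\Pf M$, define a map $h:so(n)\to\cB$. By Proposition \ref{p-level} it is dominant and has irreducible general fibres. Choose a dense open set $\cB^\circ$ over which $X$ is smooth and $h$ is a submersion. Then
\[
Z_r=\{(M^1,\ldots,M^r):\ h(M^1)=\cdots=h(M^r)\in\cB^\circ\}
\]
is smooth and irreducible. By a \emph{rational $(r+1)$-point map preserving the integrals} we mean a rational map
\begin{equation}\label{fd}
\Psi:Z_r\dashrightarrow so(n)\,,\qquad f_{\Psi(M^1,\ldots,M^r)}=f_{M^1}\,.
\end{equation}
No invertibility or Poisson property is assumed.

\subsection{Hermite interpolation of eigenvectors}

Let $v=v_i(z)$ be the eigenvector of $A+zM$ that equals $e_i$ at $z=0$ and has $i$-th component $1$. Its other components satisfy
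\begin{equation}\label{rec}
(a_i-a_j)\,(v)_j=z\bigl((Mv)_j-(Mv)_i\,(v)_j\bigr)\,.
\end{equation}
Iteration of (\ref{rec}) gives the Taylor coefficients of $v_i$ as polynomials in $M$. In particular,
\begin{equation}\label{first}
v_i(z)=e_i+z\sum_{j\neq i}\frac{M_{ji}}{a_i-a_j}\,e_j+O(z^2)\,.
\end{equation}

Take skew-symmetric matrices $M^1,\ldots,M^r$ with the same smooth curve $X$, and suppose that $k=(r-1)(n-1)/2$ is an integer. Expand the tensor products of their eigenvectors:
\[
V_i(z)=v_i^1(z)\otimes\cdots\otimes v_i^r(z)=\sum_{l\geq0}V_{i,l}\,z^l\,.
\]
We express the coefficients of order $k+1$ through those of lower order,
\begin{equation}\label{lin}
V_{i,k+1}=\sum_{j=1}^nR_{ji}V_{j,k}+\sum_{j=1}^n\sum_{l<k}R^{(l)}_{ji}V_{j,l}\,,
\end{equation}
and define a new matrix by
\begin{equation}\label{main}
\widetilde M_{ji}=(a_i-a_j)\left(\frac{\kappa_i}{\kappa_j}\right)^{r-1}R_{ji}\,.
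\end{equation}

\begin{prop}\label{p-int}
The framed bundle $\widetilde E=E_{M^1}\otimes\cdots\otimes E_{M^r}\otimes U_r^{-1}$ lies in $\cT$. It is an eigenvector bundle if and only if the $n(k+1)$ tensors $V_{j,l}$, $l\leq k$, are linearly independent. In that case system (\ref{lin}) has a unique solution, the matrix (\ref{main}) is skew-symmetric with spectral curve $X$, and $E_{\widetilde M}=\widetilde E$.
\end{prop}

\begin{proof}
The first assertion follows from (\ref{Urel}). Write $E_j=E_{M^j}$ and $\cF=E_1\otimes\cdots\otimes E_r$. We claim that the multiplication map
\begin{equation}\label{mult}
\bigl((\C^n)^*\bigr)^{\otimes r}=H^0(E_1)\otimes\cdots\otimes H^0(E_r)\to H^0(\cF)
\end{equation}
is onto. Let $\cF'=E_1\otimes\cdots\otimes E_{j-1}$ with $j\geq2$. The bundle $\cF'(-1)$ contains $E_1(-1)$ as a subsheaf, so $H^1(\cF'(-1))=0$. By (\ref{res}), the kernel $\mathcal N$ of $\cO_X^n\to E_j$ is a quotient of $\cO_X(-1)^n$. Hence $H^1(\mathcal N\otimes\cF')=0$, and $H^0(E_j)\otimes H^0(\cF')\to H^0(E_j\otimes\cF')$ is onto. The claim follows by induction.

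A linear form $Q$ on $(\C^n)^{\otimes r}$ defines a section of $\cF$ with expansion $Q(V_i(z))$ at $P_i$, in a trivialization that agrees with the framing. By (\ref{mult}) we may regard $H^0(\cF)^*$ as a subspace of $(\C^n)^{\otimes r}$. It contains all the $V_{i,l}$, and its dimension is
\[
\frac{rn(n-1)}2-g+1=n(k+1)\,.
\]
The tensors with $l\leq k$ form a basis of it exactly when no nonzero section of $\cF$ vanishes to order $k+1$ at all of $P_1,\ldots,P_n$. This is the condition $H^0(\widetilde E(-1))=0$ of Proposition \ref{p-level}.

Assume that it holds. Then (\ref{lin}) has a unique solution, and $\widetilde E=E_{M'}$ for a skew-symmetric $M'$. Let $\eta_1,\ldots,\eta_n$ be the normalized basis of $H^0(\widetilde E)$. The section $z^k\eta_j$ of $\cF$ is given by a linear form $Q_j$, which by (\ref{Us}) solves the Hermite interpolation problem
\[
Q_j(V_i(z))=z^k\bigl(\kappa_i^{1-r}\delta_{ij}+O(z)\bigr)\,,\qquad i=1,\ldots,n\,.
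\]
Applying $Q_j$ to (\ref{lin}) gives $Q_j(V_{i,k+1})=\kappa_j^{1-r}R_{ji}$. The vector with components $\kappa_i^{r-1}z^{-k}Q_j(V_i(z))$ is an eigenvector of $A+zM'$ and equals $e_i$ at $z=0$. Comparing its components $j\neq i$ with (\ref{first}), we get $M'=\widetilde M$.
\end{proof}

\subsection{Examples of finite-difference equations}

Call a vector $N\in\Z^r$ \emph{admissible} if $N\neq0$ and $(s-1)(n-1)$ is even, where $s=N_1+\cdots+N_r$. For such $N$ define $\widetilde M=\Psi_N(M^1,\ldots,M^r)$ by
\begin{equation}\label{PsiN}
E_{\widetilde M}=E_{M^1}^{N_1}\otimes\cdots\otimes E_{M^r}^{N_r}\otimes U_s^{-1}\,.
\end{equation}
Multiplication by a nonzero integer is surjective on $G^0$. So the right-hand side sweeps out a dense subset of a component of $\cT$, and $\widetilde M$ exists for general data.

To compute it, form a list containing $|N_j|$ copies of $(\operatorname{sign}N_j)M^j$ for each $j$, and apply (\ref{main}) to this list. The result agrees with (\ref{PsiN}), because $E_{-M}=W\otimes E_M^{-1}$ and $U_{s+2}=U_s\otimes W$. By Cramer's rule, $\Psi_N$ is a rational map of the form (\ref{fd}).

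For $n=3$ put $(m_1,m_2,m_3)=(M_{32},M_{13},M_{21})$ and
\[
\gamma_1=a_2-a_3\,,\qquad\gamma_2=a_3-a_1\,,\qquad\gamma_3=a_1-a_2\,,\qquad u_i=m_i/\gamma_i\,.
\]
If $m$ and $m'$ have the same integrals, then $\rho=(m_i^2-m_i'^2)/\gamma_i$ does not depend on $i$. Take $N=(1,1)$, so that $k=1$. The components of (\ref{lin}) for $i=1$ along $e_2\otimes e_3$ and $e_3\otimes e_2$ are
\[
u_3u_2'=R_{31}u_1+R_{21}u_1'\,,\qquad u_2u_3'=R_{21}u_1+R_{31}u_1'\,.
\]
Solving for $R_{21}$, we obtain a classical addition formula,
\[
\widetilde m_3=\frac{\kappa_1}{\kappa_2\gamma_2}\,\frac{m_1m_2m_3'-m_1'm_2'm_3}{\rho}\,,\qquad
\left(\frac{\kappa_1}{\kappa_2\gamma_2}\right)^2=\frac1{\gamma_1\gamma_2}\,,
\]
together with its cyclic permutations. Letting $m'\to m$ along the level curve gives $\Psi_2$:
\[
\widetilde m_3=\frac{m_1m_2m_3}{2\sqrt{\gamma_1\gamma_2}}\left(\frac{\gamma_1}{m_1^2}+\frac{\gamma_2}{m_2^2}-\frac{\gamma_3}{m_3^2}\right).
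\]
Up to the signs of the square roots, this is the doubling map of \cite{ts18}.

For any odd $n$, doubling uses the symmetric matrices $V_i=v_iv_i^T$ and $k=(n-1)/2$. Then (\ref{lin}) is a square system of size $n(n+1)/2$. For instance, doubling on $so(5)$ is given by ratios of determinants of order $15$.

The vector $N=(2,-1)$ is admissible in every dimension. It corresponds to the list $M^1,M^1,-M^2$ with $k=n-1$. Formula (\ref{main}) then contains only the squares $\kappa_i^2$, so it is rational in $A$ as well.

\begin{prop}\label{p-exact}
Let $M(t)$ be a solution of (\ref{top}) on an interval, with smooth spectral curve. Whenever $t\pm\varepsilon$ lie in this interval, system (\ref{lin}) for the list $M(t),M(t),-M(t-\varepsilon)$ has a unique solution, and
\begin{equation}\label{exact}
M(t+\varepsilon)=\Psi_{(2,-1)}\bigl(M(t),M(t-\varepsilon)\bigr)\,.
\end{equation}
\end{prop}

\begin{proof}
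By linearization, $E_{M(t\pm\varepsilon)}=E_{M(t)}\otimes\exp(\pm\varepsilon\xi)$ for some $\xi$ in the Lie algebra of $G$. Hence $E_{M(t)}^2\otimes E_{M(t-\varepsilon)}^{-1}=E_{M(t+\varepsilon)}$. This is an eigenvector bundle, so Proposition \ref{p-int} applies.
\end{proof}

Neither the step $\varepsilon$ nor the numbers $b_i$ appear in the map (\ref{exact}). They enter only through the two initial matrices.

We turn to Poisson properties. Let $\omega$ denote the symplectic form that (\ref{pb}) defines on an adjoint orbit.

\begin{prop}\label{p-poi}
Let $N\in\Z^r$ be admissible.
\begin{enumerate}
\item If $S$ is a general orbit and $\pi_j$ is the projection to $M^j$, then on $Z_r\cap S^r$
\[
\Psi_N^*\omega=N_1\pi_1^*\omega+\cdots+N_r\pi_r^*\omega\,.
\]
\item For $r=1$ the map $\Psi_N$ is generically $N^{2d}$-to-one, $\Psi_N\circ\Psi_{N'}=\Psi_{NN'}$ for admissible $N'$, and
\begin{equation}\label{val}
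\{F_1\circ\Psi_N,F_2\circ\Psi_N\}=N\,\{F_1,F_2\}\circ\Psi_N\,.
\end{equation}
\item For real $A$, the map $\Psi_N$ sends real data to real matrices if and only if $s=\sum N_j$ is odd.
\end{enumerate}
\end{prop}

\begin{proof}
1. Conjugation by a sign matrix $D$ is a Poisson map. Since $Z_r$ is irreducible, we can choose $D$ so that $\Psi=D\Psi_ND$ preserves $h$, including the Pfaffian. It suffices to treat $\Psi$.

Among the coordinates on $\cB$, those coming from $f_M(0,\mu)$ are the Casimir functions, and they define $S$. Let $h_1,\ldots,h_d$ be the remaining coordinates and $\xi_1,\ldots,\xi_d$ their Hamiltonian fields. These fields span the tangent spaces to the fibres of $h$. Write $\xi_\alpha^{(j)}$ for the field $\xi_\alpha$ acting on $M^j$ only. Translation invariance and (\ref{PsiN}) give $\Psi_*\xi_\alpha^{(j)}=N_j\xi_\alpha$. Therefore the contraction of $\xi_\alpha^{(j)}$ with the closed form
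\[
\Theta=\Psi^*\omega-\sum N_j\pi_j^*\omega
\]
equals $\pm(N_j\,dh_\alpha-N_j\,dh_\alpha)=0$. The fibres of $Z_r\to\cB^\circ$ are irreducible, so $\Theta$ is the pull-back of a two-form in the variables $h_1,\ldots,h_d$.

Choose a sign matrix $D_0$ such that the involution $\iota(M)=-D_0MD_0$ preserves $h$. For odd $n$ take $D_0=1$, and for even $n$ take $\det D_0=(-1)^{n/2}$. Let $\iota$ act on all the $M^j$ at once. It preserves every fibre, so $\iota^*\Theta=\Theta$. On the other hand, (\ref{Urel}), (\ref{signs}) and (\ref{PsiN}) give $\Psi\circ\iota=-D_0^s\,\Psi\,D_0^s$. Since $M\to-M$ reverses the sign of $\omega$, we get $\iota^*\Theta=-\Theta$. Thus $\Theta=0$.

2. Equation (\ref{val}) restates $\Psi_N^*\omega=N\omega$. Multiplication by $N$ on $G^0$ has degree $N^{2d}$. If $n$ is even, then $N$ is odd, so $\Psi_N$ commutes with $\Gamma$ and permutes the two components of $\cT$. Hence the degree is $N^{2d}$ for every $n$. The composition law follows from $U_{N'}^N\otimes U_N=U_{NN'}$.

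3. For real data the numbers $R_{ji}$ are real. The length of the list used in (\ref{main}) has the parity of $s$. If it is odd, all the factors in (\ref{main}) are real. Suppose that it is even, and order the indices so that $a_1>\cdots>a_n$. Then $\kappa_1/\kappa_2$ is purely imaginary, and so is $\widetilde M_{21}$. This entry is not identically zero, because $\Psi_N$ is dominant. Real points are Zariski dense in $Z_r$, since this irreducible variety has smooth real points $(M,\ldots,M)$. Hence $\widetilde M$ is not real for general real data.
\end{proof}

\subsection{Divisors on the generic spectral curve}

On a single level set one may compose (\ref{PsiN}) with any translation. We must determine which translations, and which endomorphisms, depend rationally on the integrals. Let $K=\C(\cB)$. In this subsection and the next, $X$, $G$ and $\cT$ are taken over $K$. The matrix $A$ remains fixed and need not be generic.

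\begin{prop}\label{p-ar}
The following statements hold over $K$.
\begin{enumerate}
\item The group $\Pic X$ is generated by $P_1,\ldots,P_n$ and, for odd $n$, by $P_0$. For $n\geq4$ it is free on these generators.
\item $G(K)=\Gamma$.
\item $\End_K G^0=\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
In the chart $z=1$ write $p=(\lambda,\mu)$, so that $\sigma(p)=-p$. Let $f^b$ be the polynomial corresponding to $b\in\cB$. We use the following fact: if a variety is a Zariski locally trivial bundle of affine spaces over an open subset of an affine space, then every divisor on it is principal \cite[Proposition 1.9]{ful84}.

1. Consider
\[
\cX=\{(b,p):\ p\neq0\,,\ f^b(p)=0\}\,.
\]
Where $\lambda\neq0$, the equation can be solved for the coefficient of $\lambda^{n-2}$, and similarly where $\mu\neq0$. So $\cX$ is a bundle of affine spaces over $\C^2\setminus0$. All its divisors are principal, and its invertible regular functions are constant. The generic fibre of $\cX\to\cB$ is $X$ with the listed points removed. Every divisor on this fibre extends to $\cX$, so the listed points generate $\Pic X$.

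Let $n\geq4$. We check that reducible polynomials $f^b$ occur in codimension at least two. Every component of the projective curve passes through some $P_i$, $i\geq1$, which is a smooth point of the curve fixed by $\sigma$. So each component is $\sigma$-invariant, and its equation is even in $z$. A factor of degree $m$, monic in $\mu$, has finitely many possible leading forms and $\lfloor m^2/4\rfloor$ further coefficients. The codimension is therefore at least the minimum over $0<m<n$ of
\[
\lfloor n^2/4\rfloor-\lfloor m^2/4\rfloor-\lfloor (n-m)^2/4\rfloor\,.
\]
This number equals $2$ for $n=4$, and it is at least $\lfloor m(n-m)/2\rfloor\geq2$ for $n\geq5$.

The fibres of $\cX\to\cB$ are curves, so a prime divisor of $\cX$ that does not dominate $\cB$ lies over a hypersurface. Over the generic point of a hypersurface the fibre is reduced and irreducible. Hence such a prime divisor is the divisor of a polynomial on $\cB$. Now let $\psi\in K(X)$ have zeros and poles only at the listed points. After division by an element of $K$ it becomes invertible on $\cX$, and therefore constant. Thus there are no relations between the generators.

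2. Since $X$ has $K$-points, an element of $G(K)$ is a framed bundle $T$ defined over $K$. By part 1 its underlying line bundle is $\sigma$-invariant, so the square of this line bundle is trivial. If the line bundle itself is trivial, then $T\in\Gamma$. For $n\geq4$ this is always the case, since $\Pic X$ has no torsion.

For $n=3$ the function $\psi_i=(\mu-a_i\lambda)/f_1$ has divisor $2P_i-2P_0$. The three classes of order two are therefore $P_i-P_0$. Suppose that $\cO(P_1-P_0)$, with some framing over $K$, belongs to $G$. Comparison of the framings at $P_2$ and $P_3$ shows that
\[
\frac{\psi_1(P_2)}{\psi_1(P_3)}=\frac{a_2-a_1}{a_3-a_1}\cdot\frac{f_1(1,a_3)}{f_1(1,a_2)}
\]
is a square in $K$. This is false, because $f_1(1,a_2)$ and $f_1(1,a_3)$ are independent coordinates on $\cB$. The other two classes are excluded in the same way.

3. Every $K$-endomorphism of $\Jac X$ is induced by a divisor on $X\times X$ defined over $K$. Principal divisors and fibres of the two projections induce zero \cite[\S6]{mil86}.

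Let $\mathcal U$ be the set of pairs $(p,q)$ of nonzero vectors such that $q\neq\pm p$ if $n\geq5$, and such that $p,q$ are not proportional if $n=3,4$. For $(p,q)\in\mathcal U$, regard
\begin{equation}\label{two}
f^b(p)=f^b(q)=0
\end{equation}
as a linear system for the coefficients of the forms $f_m$ with $0<m<n$. It has rank two. Indeed, if $p$ and $q$ are not proportional, the values of $f_{n-2}$ at these points are arbitrary. If $q=tp$ with $t^2\neq1$ and $n\geq5$, use $f_{n-2}$ and $f_{n-4}$, noting that $t^{n-2}\neq t^{n-4}$.

The solutions $(b,p,q)$ of (\ref{two}) thus form a bundle of affine spaces over $\mathcal U$. Its generic fibre over $\cB$ is an open subset of $X\times X$ on which all divisors are principal. So $\Pic(X\times X)$ is generated by the curves in the complement of this subset. For $n\geq5$ these are fibres of the projections, the diagonal and the graph of $\sigma$. The same holds for $n=3$, since the line through $0$ and $p\in X$ meets the cubic only at $0,\pm p$.

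For $n=4$ and $p\in X$ we have
\[
f^b(tp)=(t^2-1)\bigl(f_4(p)\,t^2-\varpi^2\bigr)\,,
\]
so the complement contains one more curve: $q=tp$, $f_4(p)t^2=\varpi^2$. The function $f_4$ has simple zeros at the two finite points of $X$ on the line $\mu=a_1\lambda$. It is not a square, and so this curve is irreducible. The curve is invariant under $q\to-q$, so the endomorphism $\zeta$ that it induces satisfies $(1-\sigma^*)\zeta=0$.

In all cases, then, an endomorphism of $\Jac X$ has the form $x+y\sigma^*+w\zeta$ with $x,y,w\in\Z$, where $\zeta=0$ for $n\neq4$. Given $e\in\End_K\Prym$, write the endomorphism $e\circ(1-\sigma^*)$ of $\Jac X$ in this form. Composing with $1-\sigma^*$ on the left and restricting to $\Prym$ gives $4e=2(x-y)$. Hence $\End_K\Prym\otimes\mathbb Q=\mathbb Q$, and the same holds for the isogenous variety $G^0$. Its endomorphism ring is an order in $\mathbb Q$, that is, $\Z$.
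\end{proof}

\subsection{Classification of finite-difference equations}

We can now prove that the list (\ref{PsiN}) is complete.

\begin{prop}\label{p-class}
Let $n\geq3$ and $r\geq1$, and let $a_1,\ldots,a_n$ be distinct. Every rational $(r+1)$-point map preserving the integrals has the form
\[
\Psi=D\,\Psi_N\,D
\]
for a unique admissible $N\in\Z^r$ and a sign matrix $D$, unique up to $D\to-D$.
\end{prop}

\begin{proof}
By Proposition \ref{p-level}, the generic fibre of $h$ is a dense open subset of a geometrically irreducible component $\cT^0$ of $\cT$. So $\Psi$ defines a rational map $(\cT^0)^r\dashrightarrow\cT$ over $K$.

Over the algebraic closure of $K$, a choice of origins makes this a rational map between abelian varieties. Such a map is regular, and it is a homomorphism followed by a translation \cite[\S\S2--3]{mil86a}. The homomorphism $(G^0)^r\to G^0$ does not depend on the origins, so it is Galois invariant and is defined over $K$. By part 3 of Proposition \ref{p-ar} it is given by integers $N_1,\ldots,N_r$. Consequently
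\[
E_\Psi=E_{M^1}^{N_1}\otimes\cdots\otimes E_{M^r}^{N_r}\otimes T\,,
\]
where the framed bundle $T$ is constant on $(\cT^0)^r$ and is defined over $K$. With $s=\sum N_j$, the definition of $\cT$ gives
\begin{equation}\label{Teq}
T\otimes\sigma^*T=W^{1-s}\,.
\end{equation}

By part 1 of Proposition \ref{p-ar}, the involution acts trivially on $\Pic X$. So in this group (\ref{Teq}) reads
\[
2T=(1-s)(n-1)(P_1+\cdots+P_n)\,.
\]
For even $n$ the points $P_i$ are free generators, and hence $s$ is odd. Thus $(s-1)(n-1)$ is even for every $n$, and $U_s$ is defined. By (\ref{Urel}) and (\ref{Teq}), the product $T\otimes U_s$ belongs to $G(K)=\Gamma$. Therefore $T=U_s^{-1}\otimes[D]$.

It remains to exclude $N=0$. In that case $n$ would be odd, and the line bundle $E_\Psi(-1)=\cO((n-3)/2)$ would have a nonzero section. This is impossible for an eigenvector bundle. So $N$ is admissible, and $\Psi=D\Psi_ND$ by (\ref{signs}). The homomorphism determines $N$, and then $T$ determines $[D]$.
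\end{proof}

We record three consequences. First, every rational two-point map preserving the integrals automatically multiplies the bracket by a nonzero integer. For odd $n$ every such integer occurs, and for even $n$ exactly the odd ones occur. Each is realized by exactly $2^{n-1}$ maps.

Second, the only birational maps preserving the integrals are the $2^n$ linear maps $M\to\pm DMD$, since the degree $N^{2d}$ must equal one. Moreover, let a one-step scheme be rational in $M$ and in the step $\varepsilon$, and let it preserve the integrals. Our list is countable, so one of its maps occurs for infinitely many $\varepsilon$, and the scheme does not depend on $\varepsilon$. Such a scheme cannot approximate a nontrivial flow. In this sense the three points in (\ref{exact}) are the fewest possible.

Third, (\ref{val}) holds for the whole bi-Hamiltonian pencil \cite{mp96}
\[
\{F_1,F_2\}_\Lambda=\tr\bigl(M(\nabla F_1\Lambda\nabla F_2-\nabla F_2\Lambda\nabla F_1)\bigr)\,,\qquad\Lambda=\alpha+\beta A\,.
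\]
Indeed, for invertible $\Lambda=A-t$ the substitution $M'=\Lambda^{-1/2}M\Lambda^{-1/2}$ turns this bracket into (\ref{pb}), and
\[
\Lambda^{-1/2}L\Lambda^{-1/2}=(\mu-t\lambda)\Lambda^{-1}-\lambda-zM'\,.
\]
So it identifies the spectral curves and the unframed eigenvector bundles with those of the top with matrix $\Lambda^{-1}$ in place of $A$. By Proposition \ref{p-class}, $\Psi_N$ becomes a map with the same index $N$ for that top. This proves (\ref{val}) for such $\Lambda$, and the general case follows by linearity.

\section{Conclusion}

The doubling and tripling maps of \cite{ts18} belong to a family defined in all dimensions by the linear system (\ref{lin}). Up to changes of sign, this family contains every rational finite-difference equation of the form (\ref{fd}). The only obstruction to existence is one of parity: for even $n$ the hyperplane class of the generic spectral curve is not divisible by two. The classification also explains a common feature of the known one-step discretizations. Those that keep the integrals \cite{bob98,fed05,mos91} are not rational, and the rational one \cite{hk00} changes them.

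Our results concern maps on the whole of $so(n)$ that preserve all the integrals. They do not cover:
\begin{itemize}
\item maps defined on a single orbit, where the points of $X$ on the line $\lambda=0$ give additional rational divisors;
\item bodies with repeated $a_i$, whose spectral curves are singular;
\item maps that preserve the energy but are allowed to change the other integrals.
\end{itemize}
In the first two cases a classification along the same lines would require an analogue of Proposition \ref{p-ar} for the corresponding family of curves.

\begin{thebibliography}{99}

\bibitem{avm80} M. Adler, P. van Moerbeke, Linearization of Hamiltonian systems, Jacobi varieties and representation theory, Adv. Math. 38 (1980), 318--379.

\bibitem{b00} A. Beauville, Determinantal hypersurfaces, Michigan Math. J. 48 (2000), 39--64.

\bibitem{bob98} A.I. Bobenko, B. Lorbeer, Yu.B. Suris, Integrable discretizations of the Euler top, J. Math. Phys. 39 (1998), 6668--6683.

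\bibitem{bl04} V. Buchstaber, D. Leykin, Hyperelliptic addition law, arXiv:math-ph/0409033.

\bibitem{cg92} C. Ciliberto, G. van der Geer, On the Jacobian of a hyperplane section of a surface, in: Classification of Irregular Varieties, Lecture Notes in Math. 1515, Springer, 1992.

\bibitem{fed05} Yu.N. Fedorov, Integrable flows and B\"acklund transformations on extended Stiefel varieties with application to the Euler top on the Lie group $SO(3)$, arXiv:nlin/0505045.

\bibitem{ful84} W. Fulton, Intersection Theory, Springer, 1984.

\bibitem{gav99} L. Gavrilov, Generalized Jacobians of spectral curves and completely integrable systems, Math. Z. 230 (1999), 487--508.

\bibitem{h83} L. Haine, Geodesic flow on $SO(4)$ and Abelian surfaces, Math. Ann. 263 (1983), 435--472.

\bibitem{h84} L. Haine, The algebraic complete integrability of geodesic flow on $SO(N)$, Commun. Math. Phys. 94 (1984), 271--287.

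\bibitem{hk00} R. Hirota, K. Kimura, Discretization of the Euler top, J. Phys. Soc. Japan 69 (2000), 627--630.

\bibitem{km04} K. Khuri-Makdisi, Linear algebra algorithms for divisors on an algebraic curve, Math. Comp. 73 (2004), 333--357.

\bibitem{man76} S.V. Manakov, Note on the integration of Euler's equations of the dynamics of an $n$-dimensional rigid body, Funct. Anal. Appl. 10 (1976), 328--329.

\bibitem{mil86a} J.S. Milne, Abelian varieties, in: Arithmetic Geometry (G. Cornell, J.H. Silverman, eds.), Springer, 1986, 103--150.

\bibitem{mil86} J.S. Milne, Jacobian varieties, ibid., 167--212.

\bibitem{mp96} C. Morosi, L. Pizzocchero, On the Euler equation: bi-Hamiltonian structure and integrals in involution, Lett. Math. Phys. 37 (1996), 117--135.

\bibitem{mos91} J. Moser, A.P. Veselov, Discrete versions of some classical integrable systems and factorization of matrix polynomials, Commun. Math. Phys. 139 (1991), 217--243.

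\bibitem{mum74} D. Mumford, Prym varieties I, in: Contributions to Analysis, Academic Press, 1974, 325--350.

\bibitem{sur10} M. Petrera, Yu.B. Suris, On the Hamiltonian structure of Hirota--Kimura discretization of the Euler top, arXiv:0707.4382.

\bibitem{ts17} A.V. Tsiganov, B\"acklund transformations and divisor doubling, arXiv:1702.03642.

\bibitem{ts18} A.V. Tsiganov, On discretization of the Euler top, arXiv:1803.06511.

\bibitem{ts18d} A.V. Tsiganov, On exact discretization of the cubic-quintic Duffing oscillator, arXiv:1805.05693.

\bibitem{ts19} A.V. Tsiganov, Discretization and superintegrability all rolled into one, arXiv:1902.03884.

\bibitem{ts25} A.V. Tsiganov, On tensor invariants of the Clebsch system, arXiv:2504.14867.

\end{thebibliography}

\end{document}
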